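\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Unique addition in lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lattice of a lattice-ordered group determines its
addition if and only if the group is abelian and its positive cone has no
nontrivial polar preserving lattice automorphism, and we settle three
problems of Conrad and Darnel. Unique addition is inherited by
$\ell$-ideals. It implies the archimedean property for countable groups,
but not for groups of cardinality $\aleph_1$. It can fail for subdirect
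products of Ohkuma groups, even of copies of $\Z$. The last result is
derived from the self-similarity of lexicographic powers.
\end{abstract}
\maketitle

\section{Introduction}
Let $(G,+,0,\leq)$ be a lattice-ordered group, or $\ell$-group, written
additively but not assumed abelian. An \textbf{addition} on its lattice is
a group operation $*$ with neutral element $0$ such that $(G,*,0,\leq)$ is
an $\ell$-group. If $+$ is the only one, then $G$ has \textbf{unique
addition}. Thus $\Z$ has unique addition and $\Q$ does not. The totally
ordered case goes back to T.~Ohkuma [O], who studied chains on which the
automorphism group acts uniquely transitively. The corresponding
\textbf{Ohkuma groups} are subgroups of $\R$, and apart from the cyclic
ones there are dense examples. P.~Conrad and M.~Darnel [C--D1], [C--D2]
developed the theory for $\ell$-groups and established unique addition for
several large classes, among them the free abelian $\ell$-groups.
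J.~Jakub\'{\i}k [J] took up one of their questions, on positive cones.
Three others appear as open Problems 1.23, 1.21 and 1.22 in the collection
[B--G--K--M], and we know of no later solution. Is the class of
$\ell$-groups with unique addition closed under $\ell$-ideals? Is each of
its members archimedean? Does it contain every subdirect product of Ohkuma
groups?

Recall that $G$ is \textbf{archimedean} if $0\leq na\leq b$ for all
$n\in\N$ implies $a=0$. The answer to the first question is yes, and the
answer to the other two is no:

\begin{theorem}\label{main}
{\rm (i)} Every convex $\ell$-subgroup of an $\ell$-group with unique
addition has unique addition.

{\rm (ii)} Every countable $\ell$-group with unique addition is
archimedean. There is a nonarchimedean $\ell$-group of cardinality
$\aleph_1$ with unique addition. Moreover, every abelian $\ell$-group
embeds in an $\ell$-group with unique addition.

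{\rm (iii)} For every nontrivial totally ordered abelian group $A$ there is
a subdirect product of copies of $A$, of cardinality $|A|$, whose lattice
admits a noncommutative addition.
\end{theorem}

Part (iii) also settles Conrad's Problem 1.20 in [B--G--K--M], since, as
noted there, a positive answer to it would give one to Problem 1.22. Part
(i) is strengthened in Theorem~\ref{radical}: every $\ell$-group has a
largest convex $\ell$-subgroup with unique addition.

Our main tool is a criterion for unique addition in terms of the positive
cone $G^+=\{x\in G\mid x\geq 0\}$. Two elements $x,y\in G^+$ are
\textbf{disjoint} if $x\wedge y=0$. The \textbf{polar} of $x\in G^+$ will
here mean the set
\[x^\perp=\{y\in G^+\mid x\wedge y=0\}\;.\]
A map $\alpha$ from a subset of $G^+$ to $G^+$ is \textbf{polar
preserving} if $(\alpha x)^\perp=x^\perp$ for all $x$ in its domain.

\begin{theorem}\label{crit}
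For an $\ell$-group $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has unique addition;
\item[(b)] $G$ is abelian, and every lattice automorphism of $G$ fixing $0$
is additive;
\item[(c)] $G$ is abelian, and the identity is the only polar preserving
lattice automorphism of $G^+$.
\end{itemize}
\end{theorem}

The necessity of (b) and (c) is elementary. The point is that (c) suffices,
although a general lattice automorphism may move polars, and a second
addition need not be commutative. The proof, given in
Section~\ref{sectpolar}, compares an automorphism with its images under the
reflections $x\mapsto 2c-x$. Part (iii) of Theorem~\ref{main} does not
depend on the criterion and is proved first, in Section~\ref{sectlex}.

\section{Preliminaries on disjoint pairs}\label{sectprel}
We use the following standard facts (cf.\ [B--K--W]). Every $\ell$-group is
torsion free, and disjoint elements commute. The subgroup generated by a
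family of convex $\ell$-subgroups is a convex $\ell$-subgroup. Every
abelian $\ell$-group embeds, as an $\ell$-group, in a direct product of
totally ordered abelian groups. Note also that an order isomorphism between
lattices is a lattice isomorphism.

Let $G$ be an abelian $\ell$-group, and write $x^+=x\vee 0$,
$x^-=(-x)\vee 0$ and $|x|=x^++x^-$. Every $x\in G$ has a unique
representation $x=v-u$ with $u,v\in G^+$ disjoint, namely $u=x^-$ and
$v=x^+$. For two disjoint pairs $(u,v)$ and $(u',v')$,
\begin{equation}\label{pairs}
v-u\leq v'-u'\;\Longleftrightarrow\; u\geq u'\mbox{ and }v\leq v'\;.
\end{equation}
Further, we have
\begin{align}
x+y&=(x\vee y)+(x\wedge y) && (x,y\in G),\label{modular}\\
(x+y)^\perp&=x^\perp\cap y^\perp && (x,y\in G^+).\label{polsum}
\end{align}
By (\ref{polsum}), two elements of $G^+$ have the same polar if each is
bounded by a multiple of the other.

\begin{remark}\label{transport}
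Suppose that an $\ell$-group $G$ has unique addition. Then $G$ is abelian,
because $(x,y)\mapsto y+x$ is an addition. If $\psi$ is a lattice
isomorphism from $G$ onto any $\ell$-group and $\psi 0=0$, then
$(x,y)\mapsto\psi^{-1}(\psi x+\psi y)$ is an addition, so $\psi$ is
additive. In particular, (a) implies (b) in Theorem~\ref{crit}.
\end{remark}

An isomorphism between intervals can be continued by reflection in the
upper endpoint:

\begin{lemma}\label{double}
Let $G$ be an abelian $\ell$-group, $a,b\in G^+$, and
$\varphi\colon[0,a]\to[0,b]$ a lattice isomorphism. Then $\varphi$ extends
to a lattice isomorphism $\tilde\varphi\colon[0,2a]\to[0,2b]$ such that
\begin{equation}\label{sym}
\tilde\varphi(2a-x)=2b-\tilde\varphi x\qquad(x\in[0,2a]).
\end{equation}
If $\varphi$ is polar preserving, then so is $\tilde\varphi$.
\end{lemma}
\begin{proof}
The elements of $[0,2a]$ are uniquely written as $a-u+v$ with disjoint
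$u,v\in[0,a]$, and likewise for $b$. The map $\varphi^*u=b-\varphi(a-u)$ is
an order isomorphism from $[0,a]$ onto $[0,b]$. So it induces a bijection
between the disjoint pairs of these intervals. By (\ref{pairs}),
\[\tilde\varphi(a-u+v)=b-\varphi^*u+\varphi^*v\]
defines an order isomorphism from $[0,2a]$ onto $[0,2b]$. Taking $v=0$
shows that it extends $\varphi$, and interchanging $u$ and $v$ gives
(\ref{sym}).

For $x\in[0,2a]$ we have $x\wedge a\leq x\leq 2(x\wedge a)$, so $x$ has the
same polar as $x\wedge a$. Likewise, $\tilde\varphi x$ has the same polar
as $\tilde\varphi x\wedge b=\varphi(x\wedge a)$. This yields the last
assertion.
\end{proof}

\section{Lexicographic powers and subdirect products}\label{sectlex}
Let $C$ be a nontrivial totally ordered abelian group. We order the group
$H=C^{\N}$ of all sequences \textbf{lexicographically}, by comparing two
sequences at the first place where they differ. Then $H$ solves the
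equation $H\simeq C\times H$, where the product is again ordered
lexicographically. This makes the chain $H$ homogeneous, however few
automorphisms the chain $C$ has. Homogeneity results of this kind are known
(see [H--K--M] for a systematic study); we prove the one we need.

\begin{lemma}\label{homog}
Every order preserving bijection between finite subsets of $H=C^\N$ extends
to an automorphism of the chain $H$.
\end{lemma}
\begin{proof}
Let $h>0$ have its first nonzero coordinate $c$ at the place $n$. The
sequences vanishing before $n$ form a convex subgroup isomorphic to
$C\times H$, in which $h=(c,k)$, say. The interval $[0,h)$ consists of the
pairs $(0,y)$ with $y\geq0$, followed by all $(c',y)$ with $0<c'<c$,
followed by the $(c,y)$ with $y<k$. The order type of the last part does
not depend on $k$. Hence the order type of $[0,h)$ depends only on $c$; we
call it $J_c$.

Given $c,d>0$, put $h=(c,0,0,\ldots)$ and $h'=(0,d,0,\ldots)$. Cutting
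$[0,h+h')$ at $h$, and then at $h'$, we obtain
\[J_c=J_c+J_d\qquad\mbox{and}\qquad J_c=J_d+J_c\]
as sums of order types. Interchanging $c$ and $d$ in the second equation
gives $J_d=J_c+J_d=J_c$. Thus all intervals $[s,t)$ with $s<t$ are
isomorphic. To map $s_1<\ldots<s_m$ to $t_1<\ldots<t_m$, combine
isomorphisms $[s_j,s_{j+1})\to[t_j,t_{j+1})$ with translations below $s_1$
and from $s_m$ on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (iii)}]
Take $C=A\times\Z^3$, ordered lexicographically. Besides $+$, it carries
the noncommutative group operation
\[(a,k,l,m)\oplus(a',k',l',m')=(a+a',\,k+k',\,l+l',\,m+m'+kl')\;.\]
Left and right $\oplus$-translations preserve the order, since they change
neither the first place at which two elements differ nor the difference at
that place. Applied coordinatewise, $\oplus$ is a second addition on the
chain $H=C^\N$. Every automorphism $\sigma$ of this chain with $\sigma0=0$
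gives a further addition
\[x\oplus_\sigma y=\sigma^{-1}(\sigma x\oplus\sigma y)\;.\]
Let $\pi\colon H\to A$ send a sequence to the $A$-component of its first
term. This is a surjective $\ell$-homomorphism for $+$. Fix $e\in H$ with
$\pi e>0$.

Let $X$ be a set of cardinality $|A|$; it is infinite. Let $\Omega$ be the
set of all pairs $(\sigma,p)$, where $\sigma$ is as above and
$p\colon X\to H$ is a map such that $\pi\circ p$ is onto $A$. Finitely many
values of such a map $p$ can be prescribed at will. The lattice of all
functions $\Omega\to H$, ordered pointwise, carries the pointwise addition
$+$ and also the addition
\[(f*g)(\sigma,p)=f(\sigma,p)\oplus_\sigma g(\sigma,p)\;.\]
For $i\in X$, put $\xi_i(\sigma,p)=p(i)$. Let $G$ be the closure of
$\{\xi_i\mid i\in X\}$ under $\wedge$, $\vee$, both additions and both
inversions. Then $(G,+)$ is an $\ell$-group of cardinality $|A|$, and $*$
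is an addition on its lattice. Taking $\sigma$ to be the identity and
choosing $p$ suitably, we see that $\xi_i*\xi_j\ne\xi_j*\xi_i$ for
$i\ne j$.

For each $(\sigma,p)\in\Omega$, the map $f\mapsto\pi f(\sigma,p)$ is an
$\ell$-homomorphism from $(G,+)$ onto $A$. It remains to show that no
nonzero $f\in G$ lies in the kernels of all these maps.

Choose $(\sigma,p)$ with $f(\sigma,p)\ne0$, and write $f$ as a term in the
$\xi_i$. Let $S\subset H$ be the finite set consisting of $0$ and the
values at $(\sigma,p)$ of all its subterms. The subgroup $\langle S\rangle$
of $(H,+)$ is free abelian of finite rank. No nonempty sum of elements
$s'-s$ with $s<s'$ in $S$ is zero. Now Gordan's theorem states that if no
nontrivial nonnegative rational combination of finitely many vectors in
$\Q^n$ vanishes, then some rational linear form is positive on all of them.
Clearing denominators, we obtain a homomorphism
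$r\colon\langle S\rangle\to\Z$ which is strictly increasing on $S$. Put
$\rho s=r(s)e$.

By Lemma~\ref{homog}, the chain $H$ has an automorphism $\sigma'$ with
\[\sigma'\rho s=\sigma s\qquad(s\in S).\]
In particular, $\sigma'0=0$. Choose $p'$ such that $(\sigma',p')\in\Omega$
and $p'(i)=\rho p(i)$ whenever $\xi_i$ occurs in our term. On $S$, the map
$\rho$ respects $+$, $-$, $\wedge$ and $\vee$. Further, if $s,s',s''\in S$
and $s''=s\oplus_\sigma s'$, then
\[\sigma'\rho s''=\sigma s''=\sigma s\oplus\sigma s'
=\sigma'\rho s\oplus\sigma'\rho s'\;,\]
that is, $\rho s''=\rho s\oplus_{\sigma'}\rho s'$. The case $s''=0$ takes
care of inverses. By induction, $g(\sigma',p')=\rho g(\sigma,p)$ for every
subterm $g$. Hence
\[\pi f(\sigma',p')=r(f(\sigma,p))\,\pi e\ne0\;,\]
because $r$ is injective on $S$ and $r(0)=0$.
\end{proof}

\section{Polar preserving maps and unique addition}\label{sectpolar}
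\begin{proof}[Proof of Theorem~\ref{crit}]
By Remark~\ref{transport}, (a) implies (b). Assume (b), and let $\alpha$ be
a polar preserving lattice automorphism of $G^+$. Then
$(u,v)\mapsto(u,\alpha v)$ permutes the disjoint pairs. By (\ref{pairs}),
$x\mapsto\alpha(x^+)-x^-$ is a lattice automorphism of $G$. It fixes all
$x\leq0$ and is additive by (b), so it is the identity. This proves (c).

Now assume (c). We first prove (b). Let $\psi$ be a lattice automorphism of
$G$ with $\psi0=0$. Define lattice automorphisms $\alpha,\beta$ of $G^+$ by
\[\alpha v=\psi v\;,\qquad \beta u=-\psi(-u)\;.\]
Then $(\psi x)^+=\alpha(x^+)$ and $(\psi x)^-=\beta(x^-)$. As $\psi$ is
bijective, the bijection $(u,v)\mapsto(\beta u,\alpha v)$ of
$G^+\times G^+$ maps the set of disjoint pairs onto itself. Therefore,
\[u\wedge v=0\;\Longleftrightarrow\;\beta u\wedge\alpha v=0
\;\Longleftrightarrow\;u\wedge\beta^{-1}\alpha v=0\;.\]
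So $\beta^{-1}\alpha$ is polar preserving, and $\alpha=\beta$ by (c). It
follows that $\psi x=\alpha(x^+)-\alpha(x^-)$, whence $\psi(-x)=-\psi x$.

This conclusion holds for every lattice automorphism fixing $0$. Applying
it to $x\mapsto\psi(c+x)-\psi c$, we find
\[\psi(c+x)+\psi(c-x)=2\psi c\qquad(c,x\in G).\]
With $x=c$, this gives $\psi(2c)=2\psi c$. With $c=y+z$ and $x=y-z$, it
then gives $2\psi y+2\psi z=2\psi(y+z)$. Since $G$ is torsion free, $\psi$
is additive.

Finally, we deduce (a) from (b) and (c). Let $*$ be any addition on the
lattice of $G$. The maps $\lambda_x\colon y\mapsto(x*y)-x$ and
$x\mapsto(x*y)-y$ are lattice automorphisms fixing $0$. So by (b),
\[\delta(x,y)=(x*y)-x-y\]
is additive in each variable. For $y\geq0$ and $n\in\Z$ we have
$y+n\delta(x,y)=\lambda_{nx}y\geq0$. The cases $n=\pm2$ yield
\[y\leq2\lambda_xy\leq3y\;.\]
Thus $\lambda_x$ is polar preserving on $G^+$. By (c), it is the identity
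on $G^+$, and by additivity on $G$. That is, $x*y=x+y$.
\end{proof}

Our first application is to convex $\ell$-subgroups.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (i)}]
Let $G$ have unique addition, and let $I$ be a convex $\ell$-subgroup. Both
are abelian. Let $\alpha$ be a lattice automorphism of $I^+$ which
preserves the polars taken in $I$. Then $\alpha$ also preserves the polars
taken in $G$. Indeed, if $x\in I^+$ and $y\in G^+$ are disjoint, then
$\alpha x\wedge y\in I^+$ is disjoint from $x$, hence from $\alpha x$, and
so it is $0$. The converse follows by using $\alpha^{-1}$.

Fix $a\in I^+$ and put $b=\alpha a$. Apply Lemma~\ref{double} to the
restriction $\varphi$ of $\alpha$ to $[0,a]$. The elements of $G^+$ are
uniquely written as $2a-u+v$, with $u\in[0,2a]$ and $v\in G^+$ disjoint,
and likewise for $b$. Since $\tilde\varphi$ is polar preserving,
(\ref{pairs}) shows that
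\[\gamma(2a-u+v)=2b-\tilde\varphi u+v\]
defines a lattice automorphism $\gamma$ of $G^+$. By (\ref{sym}), the right
hand side equals $\tilde\varphi(2a-u)+v$. So by (\ref{polsum}), $\gamma$ is
polar preserving. Theorem~\ref{crit}, applied to $G$, gives
$a=\gamma a=\alpha a$. Hence $\alpha$ is the identity, and $I$ satisfies
condition (c) of that theorem.
\end{proof}

We turn to the archimedean property. In view of Remark~\ref{transport}, the
next result contains the first assertion of Theorem~\ref{main}\,(ii).

\begin{proposition}\label{countable}
Let $G$ be a countable abelian $\ell$-group, and let $a,b\in G$ satisfy
$a>0$ and $na\leq b$ for all $n\in\N$. Then $G$ has a nonadditive lattice
automorphism which fixes $[-a,a]$ pointwise.
\end{proposition}
\begin{proof}
Regard $G$ as an $\ell$-subgroup of a product $\prod_{t\in T}G_t$ of
totally ordered abelian groups. Call $x,y\in G$ \textbf{close at $t$} if
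$|x_t-y_t|\leq na_t$ for some $n\in\N$. For each $t$, this is an
equivalence relation. We construct a map $c\colon G\to[0,a]$ such that for
all $x,y,t$,
\begin{equation}\label{close}
x,y\mbox{ close at }t\;\Longrightarrow\;c(x)_t=c(y)_t\;.
\end{equation}
Only those $t$ with $a_t>0$ need attention. At such $t$, the element $b$ is
close neither to $0$ nor to $-b$. So we may start with $c(0)=c(-b)=0$ and
$c(b)=a$, and then proceed along an enumeration of $G$.

Suppose that $c$ is defined on $x_1,\ldots,x_m$ and satisfies (\ref{close})
there. For the next element $z$, put $d_i=|z-x_i|$ and
$d=d_1\wedge\ldots\wedge d_m$, and set
\[c(z)=\bigvee_{i=1}^m\,(c(x_i)-d_i+d)^+\;\in\;[0,a]\;.\]
Assume that $z$ is close to $x_j$ at $t$. Then $d_t\leq na_t$ for some $n$.
If $x_i$ is not close to $z$ at $t$, then $(d_i-d)_t>a_t$, and the $i$-th
term vanishes at $t$. If $x_i$ is close to $z$ at $t$, then
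$c(x_i)_t=c(x_j)_t$, and the $i$-th term is at most $c(x_j)_t$ there. An
index $i$ with $(d_i)_t=d_t$ is of the second kind and gives equality. So
$c(z)_t=c(x_j)_t$, as required.

Put $\psi x=x+c(x)$. Since $x\pm c(x)$ is close to $x$ at every $t$, we
have $c(x\pm c(x))=c(x)$. Hence $\psi$ is bijective, with inverse
$x\mapsto x-c(x)$. Both maps preserve the order: if $x\leq y$, then at each
$t$ either $c(x)_t=c(y)_t$, or $y_t-x_t>a_t\geq|c(x)_t-c(y)_t|$. The
elements of $[-a,a]$ are close to $0$ at every $t$, so they are fixed.
Finally, $\psi b+\psi(-b)=a\ne0$.
\end{proof}

\begin{corollary}
In no nontrivial abelian $\ell$-group is the addition first order definable
from the order, even with parameters.
\end{corollary}
\begin{proof}
Given such a definition, choose $a>0$ such that its parameters lie in
$[-a,a]$. By the compactness and L\"owenheim--Skolem theorems, the theory
of the group, with constants for $a$ and the parameters, has a countable
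model containing an element $b$ as in Proposition~\ref{countable}. In this
model, every lattice automorphism fixing the parameters is additive, a
contradiction.
\end{proof}

Countability cannot be omitted from Proposition~\ref{countable}. In the
following construction, we use a least positive element to control
automorphisms. This is the familiar reason why $\Z$ has unique addition,
and Conrad and Darnel exploit it through singular elements in [C--D2]. We
combine it with a large supply of variables.

\begin{proposition}\label{embed}
Let $D$ be a divisible totally ordered abelian group, and order
$H=D\times\Z$ lexicographically. Let $\kappa$ be the least cardinal greater
than $|H|$. Then $H$ embeds in an $\ell$-group of cardinality $\kappa$ with
unique addition.
\end{proposition}
\begin{proof}
Write $1$ for the least positive element $(0,1)$ of $H$. For $n\geq1$ and
$c=(d,k)\in H$, there is a least $q\in H$ with $nq\geq c$, namely
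$(d/n,\lceil k/n\rceil)$. Consequently, for $n\in\Z$ and $c\in H$, the set
\begin{equation}\label{cut}
\{h\in H^+\mid nh+c\geq0\}
\end{equation}
is of the form $[q,\infty)$ or $[0,q)$ with $q\in H^+$.

Take a set $X$ of cardinality $\kappa$, and let $P$ be the set of all maps
$X\to H$. A function $P\to H$ is \textbf{affine} if it has the form
$p\mapsto c+\sum_i n_ip(i)$, a finite sum with $c\in H$ and $n_i\in\Z$. Let
$\mathcal B$ be the Boolean algebra of subsets of $P$ generated by the sets
$\{p\mid f(p)\geq0\}$ with $f$ affine. Let $G$ consist of the functions
$P\to H$ which agree with an affine function on each piece of some finite
partition of $P$ into members of $\mathcal B$. With the pointwise
operations, $G$ is an abelian $\ell$-group of cardinality $\kappa$. It
contains $H$ as the group of constant functions, and each of its elements
depends on only finitely many coordinates. For $f,g\in G$, the set on which
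$f=g$ belongs to $\mathcal B$. For $S\in\mathcal B$, the function $f_S$
which equals $f$ on $S$ and $0$ elsewhere belongs to $G$.

Let $\alpha$ be a polar preserving lattice automorphism of $G^+$. If $Z$ is
the zero set of $f\in G^+$, then $1_Z\in f^\perp$, and all members of
$f^\perp$ vanish outside $Z$. So $f^\perp$ determines $Z$, and $\alpha f$
has the same zero set as $f$. For $S\in\mathcal B$, the equation
$f=f_S\vee f_{P\setminus S}$ now shows that $\alpha f$ agrees with
$\alpha(f_S)$ on $S$. Taking for $S$ the set on which $f=g$, we see that
$f(p)=g(p)$ implies $(\alpha f)(p)=(\alpha g)(p)$. Therefore,
\begin{equation}\label{pointwise}
(\alpha f)(p)=\alpha_p(f(p))\;,\quad\mbox{where }
\alpha_p(h)=(\alpha h)(p)\mbox{ for }h\in H^+.
\end{equation}
The same applies to $\alpha^{-1}$, so each $\alpha_p$ is an automorphism of
the chain $H^+$. In particular,
\begin{equation}\label{succ}
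\alpha_p(0)=0\;,\qquad\alpha_p(h+1)=\alpha_p(h)+1\;.
\end{equation}

Since $\kappa>|H|$, there is a coordinate $i\in X$ on which none of the
functions $\alpha h$, $h\in H^+$, depends. Define $\xi\in G^+$ by
$\xi(p)=p(i)^+$. Fix $p\in P$, and for $h\in H^+$ let $p_h$ be obtained
from $p$ by changing its $i$-th coordinate to $h$. By the choice of $i$ and
(\ref{pointwise}),
\[\alpha_p(h)=\alpha_{p_h}(h)=(\alpha\xi)(p_h)\;.\]
As $\alpha\xi\in G$, our description of the sets (\ref{cut}) yields
elements $0=q_0<\ldots<q_m$ of $H$ such that on each interval
$[q_j,q_{j+1})$, where $q_{m+1}=\infty$, the map $\alpha_p$ has the form
$h\mapsto n_jh+c_j$. If the interval has more than one element, then
$n_j=1$ by (\ref{succ}). So $\alpha_p(h)-h$ is constant on each interval.
Again by (\ref{succ}), it takes the same value at $q_j-1$ and $q_j$ for
$1\leq j\leq m$, and it vanishes at $0$. Thus every $\alpha_p$ is the
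identity, and so is $\alpha$. By Theorem~\ref{crit}, $G$ has unique
addition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (ii)}]
The countable case was settled by Proposition~\ref{countable}. For $D=\Q$,
Proposition~\ref{embed} gives a nonarchimedean example of cardinality
$\aleph_1$. Every abelian $\ell$-group embeds in a product of divisible
totally ordered abelian groups, hence in a product $\prod_kG_k$ of
$\ell$-groups with unique addition. We check that this product satisfies
condition (c) of Theorem~\ref{crit}. A polar preserving lattice
automorphism $\alpha$ of its positive cone preserves supports. So it
restricts to a polar preserving automorphism of each $G_k^+$, which must be
the identity. Writing $x$ as the join of its $k$-th component and an
element vanishing at $k$, we obtain $(\alpha x)_k=x_k$ for all $k$.
\end{proof}

\begin{remark}
In the proof of Proposition~\ref{embed}, evaluation at a point of $P$ maps
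$G$ onto $H$. For $D=\Q$, the group $H$ is countable and nonarchimedean.
Hence unique addition is not preserved by $\ell$-homomorphisms, not even by
retractions.
\end{remark}

It is, however, preserved by joins. Together with
Theorem~\ref{main}\,(i), our last result says that the $\ell$-groups with
unique addition form a \textbf{radical class}, that is, a class closed
under isomorphisms, convex $\ell$-subgroups and joins of convex
$\ell$-subgroups.

\begin{theorem}\label{radical}
Every $\ell$-group has a largest convex $\ell$-subgroup with unique
addition. A convex $\ell$-subgroup has unique addition if and only if it is
contained in this one.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}\,(i), it suffices to show that an $\ell$-group $G$
has unique addition if it is generated by convex $\ell$-subgroups $I_k$
with unique addition. Let $u\in I_k^+$, $v\in I_l^+$ and $w=u\wedge v$.
Each of the pairs
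\begin{equation}\label{four}
(w,w)\;,\quad(u-w,w)\;,\quad(w,v-w)\;,\quad(u-w,v-w)
\end{equation}
lies in $I_k^+$, or lies in $I_l^+$, or is disjoint. So each pair commutes,
and hence $u$ and $v$ commute. Thus $G$ is abelian (this also follows from
Holland's theorem [H] that varieties of $\ell$-groups are torsion classes).

Let $\psi$ be a lattice automorphism of $G$ with $\psi0=0$. Call
$(u,v)\in G\times G$ \textbf{good} if
\[\psi(x+u+v)-\psi(x+u)-\psi(x+v)+\psi x=0\qquad\mbox{for all }x\in G.\]
This relation is symmetric. For fixed $v$, the elements $u$ with $(u,v)$
good are the periods of the map $x\mapsto\psi(x+v)-\psi x$, so they form a
subgroup. If $u$ and $v$ are disjoint, then $x+u$ and $x+v$ have meet $x$
and join $x+u+v$, so $(u,v)$ is good by (\ref{modular}).

Next, let $u,v\in I_k^+$ and $x\in G$. Put $a=u+v$. The map
$\varphi y=\psi(x+y)-\psi x$ is a lattice isomorphism from $[0,a]$ onto
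$[0,b]$, where $b=\varphi a$. Let $G(a)$ and $G(b)$ be the convex
$\ell$-subgroups generated by $a$ and $b$. Repeated application of
Lemma~\ref{double} extends $\varphi$ to a lattice isomorphism $\theta$ from
$G(a)^+=\bigcup_n[0,2^na]$ onto $G(b)^+$. By (\ref{pairs}),
$y\mapsto\theta(y^+)-\theta(y^-)$ is a lattice isomorphism from $G(a)$ onto
$G(b)$ which sends $0$ to $0$. As $G(a)$ is a convex $\ell$-subgroup of
$I_k$, it has unique addition. So this isomorphism is additive, by
Remark~\ref{transport}. In particular, $\varphi(u+v)=\varphi u+\varphi v$.
Since $x$ was arbitrary, $(u,v)$ is good.

All pairs in (\ref{four}) are therefore good, and hence so are all pairs in
$I_k^+\times I_l^+$. The sets $I_k^+$ generate $G$, so every pair is good.
Taking $x=0$, we find that $\psi$ is additive. By Theorem~\ref{crit}, $G$
has unique addition.
\end{proof}

\end{document}
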